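\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\QOz}{QOz}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\kk}{\Bbbk}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bD}{\overline{D}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
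\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[PI regular algebras that are Galois over their centers]{PI Artin--Schelter regular algebras that are Galois over their centers are twisted polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the center of a PI Artin--Schelter regular algebra is the invariant ring of a semisimple Hopf action exactly when the algebra is a twist of a polynomial ring by a group of central type. This answers a question of Chan--Gaddis--Won--Zhang. For Calabi--Yau algebras the same holds for homogeneous actions of arbitrary Hopf algebras. The proof attaches to every PI Artin--Schelter regular algebra a reductive group whose centralizer is the ozone group, and a universal semisimple Hopf algebra fixing the center.
\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}

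Let $A$ be a noetherian PI Artin--Schelter regular algebra over an algebraically closed field $\kk$ of characteristic $0$. It is a finite module of rank $n^2$ over its center $Z$, where $n$ is the PI degree. Chan, Gaddis, Won and Zhang \cite{CGWZ24,CGWZ25} proposed to study $Z$ through the ozone group $\Oz(A)$, which consists of the $Z$-algebra automorphisms of $A$. A skew polynomial ring satisfies $Z=A^{\Oz(A)}$, so invariant theory decides when its center is regular or Gorenstein.

Liu, Wu and Zhu \cite{LWZ25} proved that $\Oz(A)$ is always abelian. Together with \cite[Theorem F]{CGWZ25}, this shows that skew polynomial rings are the only algebras generated in degree one with $Z=A^{\Oz(A)}$. To reach other centers by invariant theory one has to pass from groups to Hopf algebras. The following question was raised by Chan--Gaddis--Won--Zhang in connection with \cite{CGWZ24}.

\begin{ques}\label{ques}
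Is there a semisimple Hopf algebra $H$ acting on $A$ such that $Z=A^H$?
\end{ques}

If so, we say that $A$ is Galois over its center. We find all such algebras. A group $\Gamma$ is of \textbf{central type} if it is an irreducible subgroup of order $n^2$ of some $\PGL_n(\kk)$. Let such a group act faithfully, by graded automorphisms, on a polynomial ring $S$ with variables of positive degrees. We call $(M_n(\kk)\otimes S)^\Gamma$ a \textbf{twisted polynomial ring}. It is the cocycle twist of $S$ defined by the projective representation of $\Gamma$.

\begin{thm}\label{intro1} (See Theorem \ref{thm-main})
A noetherian PI Artin--Schelter regular algebra $A$ is Galois over its center if and only if it is a twisted polynomial ring. If $A$ is Calabi--Yau, then this is also equivalent to $Z=A^H$ for a homogeneous action of an arbitrary Hopf algebra $H$.
\end{thm}

In particular, the answer to Question \ref{ques} is negative for every noncommutative $A$ with trivial ozone group. Theorem \ref{intro1} is the extreme case of a Galois theory that applies to all $A$.

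\begin{thm}\label{intro2} (See Theorem \ref{thm-qoz})
There is a semisimple Hopf algebra $\QOz(A)$, acting on $A$ and fixing $Z$, through which every semisimple Hopf action fixing $Z$ factors. Its dimension divides $n^2$, and its group of grouplike elements is $\Oz(A)$. If $A$ is Calabi--Yau, then every homogeneous action fixing $Z$, of any Hopf algebra, factors through $\QOz(A)$.
\end{thm}

Both theorems rest on the following structure theorem.

\begin{thm}\label{intro3} (See Theorem \ref{thm-dual})
There is an irreducible reductive subgroup $G\leqslant\PGL_n(\kk)$, canonically attached to $A$ up to conjugacy, and a commutative connected graded affine $G$-algebra $R$ such that
\[A=(M_n(\kk)\otimes R)^G,\qquad Z=R^G,\qquad \Oz(A)=C_{\PGL_n(\kk)}(G).\]
\end{thm}

The centralizer of an irreducible subgroup is abelian, so this recovers the theorem of Liu--Wu--Zhu. We also show that $G$ is finite exactly for twisted polynomial rings.

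The ``if'' part of Theorem \ref{intro1} is essentially an observation of J.~J.~Zhang \cite[Remark 5.4]{CE17}. The closest earlier results towards the converse are \cite[Theorem F]{CGWZ25} for group actions and \cite[Lemma 2.3]{CE17} for group gradings. With the whole of $\PGL_n$ in place of $G$, the presentation of $A$ in Theorem \ref{intro3} is due to Procesi \cite{Pro87}. The reduction to $G$ is modeled on the holonomy groups of stable bundles \cite{Bog94,BK08}, and on the use of Kempf's theorem in \cite{RR84}. Here the absence of zero divisors takes the place of stability.

%%%%%%%%%%
\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic $0$, and reductive groups may be disconnected. A noetherian connected graded algebra $A$ is \textbf{Artin--Schelter regular} (AS regular) if it has finite global dimension $d$ and, on both sides, $\Ext^i_A(\kk,A)$ is zero for $i\neq d$ and one-dimensional for $i=d$. Generation in degree one is not assumed. The algebra is \textbf{Calabi--Yau} if its Nakayama automorphism $\mu_A$ is trivial. In the PI case $\mu_A$ always lies in $\Oz(A)$ \cite[Proposition 4.4]{BZ08}.

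\begin{thm}\label{thm-known}
Let $A$ be a noetherian PI AS regular algebra of global dimension $d$ with center $Z$.
\begin{enumerate}
\item \cite{SZ94} $A$ is a domain, a maximal order and a finite $Z$-module, and $Z$ is a normal affine domain of dimension $d$.
\item \cite{SVdB08} $Z$ has rational singularities.
\item \cite[Theorem A]{CGWZ25} If $\Oz(A)$ is trivial, then $A$ is Calabi--Yau. If $A$ is Calabi--Yau, then $Z$ is Gorenstein.
\end{enumerate}
\end{thm}

From now on $A\neq\kk$ is such an algebra. Let $K$ be the fraction field of $Z$, with algebraic closure $\bK$. Then $D:=A\otimes_ZK$ is a division algebra of dimension $n^2$ over its center $K$. Put $\bD:=D\otimes_K\bK$ and $B:=M_n(\kk)$. A \textbf{splitting} is an isomorphism of $\bK$-algebras $\theta:\bD\to B\otimes\bK$.

\begin{prop}\cite[Corollary 4.3]{Kem78}\label{prop-kempf}
Let a connected reductive $K$-group act linearly on a finite-dimensional $K$-vector space. If the orbit of some $K$-point is not closed, then the group has a nontrivial one-parameter subgroup defined over $K$.
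\end{prop}

An action of a Hopf algebra $H$ on $A$ means a left module algebra structure. It is \textbf{homogeneous} if it preserves each $A_j$. It \textbf{fixes $Z$} if $Z\subseteq A^H$; it is then $Z$-linear and extends $K$-linearly to $D$. Semisimple Hopf algebras are finite-dimensional.

\begin{prop}\label{prop-hopf}
Let $H$ be a finite-dimensional Hopf algebra over a field of characteristic $0$.
\begin{enumerate}
\item \cite{LR88a,LR88b} $H$ is semisimple if and only if its antipode has square $\id$.
\item \cite{Lin03} In that case the Jacobson radical of every finite-dimensional $H$-module algebra is $H$-stable.
\end{enumerate}
\end{prop}

For $0\neq a\in A$, let $\nu_0(a)$ be the lowest degree occurring in $a$, and let $\nu_\infty(a)$ be minus the highest. As $A$ is a domain, both extend to discrete valuations of $D$.

\begin{defn}
A \textbf{place} of $A$ is a pair $(\fo,\Lambda)$ of one of the following kinds.
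\begin{enumerate}
\item $\fo=Z_\fp$ and $\Lambda=A_\fp$, for a height one prime $\fp$ of $Z$.
\item $\fo\subseteq K$ and $\Lambda\subseteq D$ are the valuation rings of $\nu=\nu_0$ or $\nu=\nu_\infty$.
\end{enumerate}
\end{defn}

In both cases $\Lambda$ is a maximal order over the discrete valuation ring $\fo$. For (1) see \cite[Theorem 11.4]{Rei75}, which also gives $A=\bigcap_\fp A_\fp$. For (2), let $\xi_t$, $t\in\kk^\times$, be the automorphism that multiplies $A_j$ by $t^j$. The $i$-th coefficient $c_i$ of the reduced characteristic polynomial is a form of degree $i$ commuting with all $\xi_t$, so $\nu(c_i(a))\geqslant i\nu(a)$. Hence $\Lambda$ is the set of elements integral over $\fo$, and it is the unique maximal order.

Fix a place, let $J$ be the radical of $\Lambda$, and let $\pi$ be a uniformizer of $\fo$. Then $J$ is invertible and $\pi\Lambda=J^e$ for some $e\geqslant1$ \cite[\S 18]{Rei75}. For $a\in D$ put
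\[w(a):=\sup\{i/e\mid a\in J^i\}.\]
In case (2), $w$ is a positive multiple of $\nu$. Choose a valuation ring $\cO$ of $\bK$ over $\fo$, with valuation $v$ such that $v(\pi)=1$. It is henselian with algebraically closed residue field. We say that a splitting $\theta$ is \textbf{adapted} to the place if, for each $a\in D$, the least valuation of an entry of $\theta(a)$ is $w(a)$.

\begin{lem}\label{lem-adapted}
Each place has an adapted splitting $\theta$ with the following property. If $\varphi\in\End_K(D)$ satisfies $w(\varphi(a))\geqslant w(a)$ for all $a$, then $\theta\varphi\theta^{-1}$ preserves $B\otimes\cO$.
\end{lem}

\begin{proof}
Choose an $\fo$-basis $\{b_j\}$ of $\Lambda$ compatible with the chain $\Lambda\supset J\supset\dots\supset J^e$. Then $w(\sum c_jb_j)=\min_j(v(c_j)+w(b_j))$ for $c_j\in K$, and we extend $w$ to $\bD$ by this formula. Let $\varpi\in\bK$ satisfy $\varpi^e=\pi$. The set
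\[\widetilde\Lambda:=\{a\in\bD\mid w(a)\geqslant0\}=\sum_i\cO\varpi^{-i}J^i\]
is a free $\cO$-algebra of rank $n^2$, and it is preserved by every $\varphi$ as in the statement.

Its reduction modulo the maximal ideal of $\cO$ is a scalar extension of $\bigoplus_{i\in\mathbb Z/e}J^i/J^{i+1}$, in which $\pi$ is identified with $1$. This algebra is strongly $\mathbb Z/e$-graded with simple identity component, so it is semisimple by Maschke's theorem. Lifting matrix units shows that $\widetilde\Lambda$ is a product of matrix algebras over $\cO$. There is only one factor because $\bD$ is simple. Any isomorphism $\widetilde\Lambda\cong B\otimes\cO$ extends to the required splitting.
\end{proof}

\begin{lem}\label{lem-CY}
Suppose that $A$ is Calabi--Yau, and let $\fp$ be a height one prime of $Z$. Then the reduced trace form of $A_\fp$ is unimodular, and the radical of $A_\fp$ is $\fp A_\fp$.
\end{lem}

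\begin{proof}
The dualizing bimodule $\Hom_Z(A,\omega_Z)$ is isomorphic to $A$; see \cite[\S 2]{SVdB08}. So there is a trace $\tau:A_\fp\to Z_\fp$ for which $\tau(ab)$ is a unimodular form. Write $\tau=c\Trd$ with $c\in K$. Since $\tau(1)=nc$, we have $c\in Z_\fp$. Since $\tau$ is surjective, $c$ is a unit. Thus the reduced trace form of $A_\fp/\fp A_\fp$ is nondegenerate, and this algebra has no nonzero nilpotent ideal.
\end{proof}

%%%%%%%%%%
\section{Dual ozone groups of PI AS regular algebras}

\begin{defn}
An \textbf{ozone operator} is a map $\varphi\in\End_K(D)$ such that $w(\varphi(a))\geqslant w(a)$ for all $a\in D$ and all places. The algebra of ozone operators is denoted by $E(A)$.
\end{defn}

Equivalently, $\varphi$ is a degree-preserving $Z$-linear endomorphism of $A$ that preserves the powers of the radical of each $A_\fp$. So $E(A)$ is finite-dimensional over $\kk$. It contains $\Oz(A)$, since an ozone automorphism preserves every $\Lambda$. If $A$ is Calabi--Yau, then Lemma \ref{lem-CY} gives
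\begin{equation}\label{eq-CY}
E(A)=\End_Z(A)_0.
\end{equation}

We identify $\PGL_n(\kk)$ with $\Aut(B)$. A subgroup is \textbf{irreducible} if it stabilizes no proper nonzero subspace of $\kk^n$. Equivalently, it stabilizes no proper nonzero left ideal of $B$, and the same then holds for right ideals.

\begin{lem}\label{lem-irr}
Let $G\leqslant\PGL_n(\kk)$ be irreducible and reductive, and put $E:=\End_G(B)$.
\begin{enumerate}
\item $B^G=\kk$. The centralizer of $G$ in $\PGL_n(\kk)$ is isomorphic to the group of those characters of $G$ that occur in $B$.
\item Let $\varphi_1,\dots,\varphi_r\in E$ be linearly independent. If $\sum b_i\varphi_i(x)=0$ for all $x\in B$, or $\sum\varphi_i(x)b_i=0$ for all $x\in B$, then all $b_i\in B$ vanish.
\item $\dim E\leqslant n^2$, with equality if and only if $|G|=n^2$. In that case $B$ is the regular representation of $G$.
\end{enumerate}
\end{lem}

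\begin{proof}
(1) If $u\neq0$ spans a $G$-stable line in $B$, then $Bu$ is a stable left ideal, so $u$ is invertible. Hence $B^G$ is a division algebra and equals $\kk$. It follows that each character occurs at most once in $B$. Finally, conjugation by a unit $u$ commutes with $G$ exactly when $\kk u$ is $G$-stable.

(2) Consider left $B$-modules with a compatible $G$-action. Among them $B$ is simple, with endomorphism ring $\kk$, and the morphisms from $B$ to $M$ form the space $M^G$. So $B\otimes M^G\to M$ is injective. Taking $M=\End_\kk(B)=B\otimes B^*$ gives the first assertion, and the second is symmetric.

(3) The inequality follows from (2). If equality holds, then $B\otimes B^*$ is a direct sum of copies of $B$, and so is $B\otimes(B^*)^{\otimes j}$ for every $j$. As $B^*$ is faithful and self-dual, each irreducible representation $V$ of $G$ is a summand of some $(B^*)^{\otimes j}$. Hence $B\otimes V\cong B^{\oplus\dim V}$, and $V^*$ occurs $\dim V$ times in $B$. So $B$ is the regular representation, and $|G|=n^2$.

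Conversely, let $|G|=n^2$. The character $\chi$ of $B$ is nonnegative, and $\sum_g\chi(g)=|G|=\chi(1)$ by (1). So $\chi$ is the regular character, and $\dim E=n^2$.
\end{proof}

The key point is that the action of $E(A)$ on $\bD$ is defined over $\kk$.

\begin{prop}\label{prop-constant}
There are an embedding of algebras $\iota:E(A)\to\End_\kk(B)$ and a splitting $\theta$ such that
\begin{equation}\label{eq-adm}
\theta\varphi\theta^{-1}=\iota(\varphi)\otimes1\quad\text{for all }\varphi\in E(A).
\end{equation}
The embedding is unique up to $\PGL_n(\kk)$, and its stabilizer $G$ is reductive. Moreover, each place has an adapted splitting satisfying \eqref{eq-adm}.
\end{prop}

\begin{proof}
Let $P:=\PGL_n$ act on $V:=\Hom_\kk(E(A),\End_\kk(B))$. A splitting $\theta$ defines a point $x_\theta\in V(\bK)$ by $\varphi\mapsto\theta\varphi\theta^{-1}$. By the Skolem--Noether theorem these points form a single $P(\bK)$-orbit $X$. The group $\Gal(\bK/K)$ permutes the splittings, so it preserves $X$.

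The orbit $X$ is closed. Indeed, any splitting identifies $X$ with the orbit of the inclusion map in $\Hom_\kk(E(A),\End_K(D))$ under the $K$-group $\Aut(D)$. If this orbit were not closed, then Proposition \ref{prop-kempf} would give a nontrivial $\mathbb Z$-grading of the $K$-algebra $D$. A homogeneous element of nonzero degree would be nilpotent, which is impossible in a division algebra.

Let $f\in\kk[V]^P$. Its value on $X$ is Galois invariant, so it lies in $K$. At each place, Lemma \ref{lem-adapted} provides $\theta$ with $x_\theta\in V(\cO)$, so $f(X)\in\fo$. The places of the first kind give $f(X)\in Z$, and then $\nu_\infty$ gives $f(X)\in\kk$. Thus $X$ lies over a $\kk$-point of $V/\!\!/P$. The fiber over that point contains exactly one closed orbit $Y$, and $Y$ is defined over $\kk$. Hence $X=Y(\bK)$. The possible embeddings $\iota$ are the points of $Y(\kk)$, which form one $P(\kk)$-orbit. Since $Y\cong P/G$ is affine, $G$ is reductive by Matsushima's criterion.

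Finally, take $\theta$ as in Lemma \ref{lem-adapted}. As $Y$ is closed in $V$, we have $x_\theta\in Y(\cO)$. The orbit map $P\to Y$ is smooth and surjective, and $\cO$ is strictly henselian. So $x_\theta=p\cdot\iota$ for some $p\in P(\cO)$. Then $p^{-1}\theta$ is adapted and satisfies \eqref{eq-adm}.
\end{proof}

We call $G$ the \textbf{dual ozone group} of $A$. We fix $\iota$, omit it from the notation, and call a splitting \textbf{admissible} if it satisfies \eqref{eq-adm}.

\begin{thm}\label{thm-dual}
Let $A$ be a noetherian PI AS regular algebra with dual ozone group $G$.
\begin{enumerate}
\item $G$ is irreducible, and $E(A)=\End_G(B)$.
\item $\Oz(A)$ is the centralizer of $G$ in $\PGL_n(\kk)$.
\item There is a commutative connected graded affine algebra $R$, with a rational graded $G$-action, such that $A=(B\otimes R)^G$ and $Z=R^G$. Ozone operators act through the factor $B$.
\end{enumerate}
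\end{thm}

\begin{proof}
(1) Any two admissible splittings differ by an element of $G(\bK)$, and $\Gal(\bK/K)$ permutes them. Let $I$ be a $G$-stable left ideal of $B$. Then $\theta^{-1}(I\otimes\bK)$ does not depend on the admissible splitting $\theta$. So it is Galois stable and descends to a left ideal of $D$. Hence $I=0$ or $I=B$.

In the same way, for $\psi\in\End_G(B)$ the map $\theta^{-1}(\psi\otimes1)\theta$ is independent of $\theta$ and descends to $D$. Computing it with adapted splittings shows that it is an ozone operator. Thus $\End_G(B)\subseteq E(A)$, and the other inclusion holds by the definition of $G$.

(2) Both groups consist of the algebra automorphisms lying in $E(A)=\End_G(B)$.

(3) The admissible splittings are the $\bK$-points of an affine $G$-torsor $T$ over $K$. The universal splitting identifies $D$ with $(B\otimes K[T])^G$, and $K[T]$ is generated over $K$ by the entries of the elements of $D$. Let $R\subseteq K[T]$ be the $\kk$-subalgebra generated by the entries of the elements of $A$. It is affine and $G$-stable, and $KR=K[T]$.

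Each $\xi_t$ commutes with $E(A)$. So it induces an automorphism of $K[T]$ that commutes with $G$ and multiplies the entries of $A_j$ by $t^j$. This makes $R$ connected graded.

Clearly $A\subseteq(B\otimes R)^G\subseteq D$. An admissible splitting adapted to $\fp$ is a point of $T$ at which $R$ takes values in $\cO$. So $(B\otimes R)^G\subseteq A_\fp$ for every $\fp$, and $A=(B\otimes R)^G$. Finally $R^G=A\cap K=Z$.
\end{proof}

%%%%%%%%%%
\section{Quantum ozone groups of PI AS regular algebras}

Let $G\leqslant\PGL_n(\kk)$ be irreducible and reductive, and let $E=\End_G(B)$. Define $H_G$ to be the set of $\varphi\in E$ for which there are $\varphi_i,\psi_i\in E$ with
\begin{equation}\label{eq-measure}
\varphi(ab)=\sum_i\varphi_i(a)\psi_i(b)\quad\text{for all }a,b\in B.
\end{equation}

\begin{lem}\label{lem-hopf}
$H_G$ is a semisimple Hopf algebra acting on $B$, with $\Delta(\varphi)=\sum\varphi_i\otimes\psi_i$ and $\varepsilon(\varphi)=\varphi(1)$. If $|G|=n^2$, then $H_G=E$.
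\end{lem}

\begin{proof}
Write $H=H_G$. It is a subalgebra of $E$. By Lemma \ref{lem-irr} (2) and induction, multiplication embeds $E^{\otimes m}$ in $\Hom_\kk(B^{\otimes m},B)$ for all $m$. So $\Delta:H\to E\otimes E$ is a well-defined algebra map.

We show that $\Delta(H)\subseteq H\otimes H$. In \eqref{eq-measure}, take both families $\varphi_1,\dots,\varphi_r$ and $\psi_1,\dots,\psi_r$ linearly independent. Associativity gives
\[\sum_i\varphi_i(a)\psi_i(bc)=\sum_j\varphi_j(ab)\psi_j(c).\]
By Lemma \ref{lem-irr} (2), the vectors $(\varphi_i(a))_i$, $a\in B$, span $B^r$ as a left $B$-module. Hence $\psi_i(bc)=\sum_j\alpha_{ij}(b)\psi_j(c)$ for certain $\alpha_{ij}(b)\in B$ independent of $c$. These elements are unique by the same lemma, so each $\alpha_{ij}$ is linear and $G$-equivariant. Thus $\psi_i\in H$, and $\varphi_i\in H$ by symmetry. Coassociativity follows from the embedding for $m=3$, and $\varphi(1)\in B^G=\kk$ is a counit. So $H$ is a bialgebra.

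Let $\varphi^\dagger\in E$ be the adjoint of $\varphi$ for the form $\tr(ab)$. The $G$-invariant functionals on $B$ are the multiples of $\tr$, so $\tr\circ\varphi=\varepsilon(\varphi)\tr$. Applying $\tr$ to \eqref{eq-measure} now yields $\sum\varphi_i^\dagger\psi_i=\varepsilon(\varphi)\id$. So $\dagger$ is the inverse of the inclusion $H\to E$ in the finite-dimensional convolution algebra $\Hom_\kk(H,E)$. The subalgebra $\Hom_\kk(H,H)$ contains the inclusion, and hence its inverse. Therefore $\dagger$ is an antipode of $H$. It is an involution, so $H$ is semisimple by Proposition \ref{prop-hopf} (1).

If $|G|=n^2$, then a basis $\{\psi_i\}$ of $E$ is a basis of $\End_\kk(B)$ as a left $B$-module, by Lemma \ref{lem-irr}. For $\varphi\in E$, expand the map $b\mapsto\varphi(ab)$ in this basis. The coefficients are linear and $G$-equivariant in $a$, which gives \eqref{eq-measure}.
\end{proof}

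\begin{defn}
The \textbf{quantum ozone group} of $A$ is $\QOz(A):=H_G$, where $G$ is the dual ozone group of $A$.
\end{defn}

Identity \eqref{eq-measure} holds on $B$ if and only if it holds on $\bD$, or equivalently on $A$. So $\QOz(A)$ acts faithfully and homogeneously on $A$, and it fixes $Z$.

\begin{lem}\label{lem-ss}
A semisimple Hopf algebra $H$ that acts on $A$ and fixes $Z$ acts by ozone operators. In particular, the action is homogeneous.
\end{lem}

\begin{proof}
Let $(\fo,\Lambda)$ be a place. The radical of any $H$-stable $\fo$-order is $H$-stable, by Proposition \ref{prop-hopf} (2) applied modulo $\pi$. Products of $H$-stable ideals are $H$-stable. So if $\Lambda$ is $H$-stable, then so is every $J^i$. This settles the places of the first kind.

For a place of the second kind put $\Lambda':=\{a\in D\mid H\cdot a\subseteq\Lambda\}$. This is the largest $H$-stable subset of $\Lambda$. It is a subring, and it is an order because $H$ is finite-dimensional and acts $K$-linearly. If $a\in\Lambda'$ and $\nu(a)=0$, then $a^{-1}$ is integral over $\fo$, so $a^{-1}\in\fo[a]\subseteq\Lambda'$. Hence the radical of $\Lambda'$ is $J':=J\cap\Lambda'$.

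The set $\{x\in D\mid xJ'\subseteq J'\}$ is $H$-stable, because $(h\cdot x)y=\sum h_1\cdot(x(\mathcal S(h_2)\cdot y))$, where $\mathcal S$ is the antipode. It lies in $\Lambda$, as one sees by taking $y\in J'$ of least valuation. So it equals $\Lambda'$.

Suppose that $\Lambda'\neq\Lambda$. As $\Lambda/\Lambda'$ has finite length, there is $x\in\Lambda\setminus\Lambda'$ with $xJ'\subseteq\Lambda'$. Then $xJ'\subseteq J\cap\Lambda'=J'$, so $x\in\Lambda'$, a contradiction. Thus $\Lambda$ is $H$-stable.
\end{proof}

\begin{thm}\label{thm-qoz}
Let $A$ be a noetherian PI AS regular algebra with center $Z$.
\begin{enumerate}
\item The group of grouplike elements of $\QOz(A)$ is $\Oz(A)$.
\item For each Hopf subalgebra $H\subseteq\QOz(A)$ we have $\dim H\cdot[D^H:K]=n^2$. In particular, $A^H=Z$ if and only if $\dim H=n^2$.
\item Let a Hopf algebra $H$ act on $A$ and fix $Z$. The action factors through a unique Hopf algebra map $H\to\QOz(A)$ in each of the following cases.
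\begin{enumerate}
\item $H$ is semisimple.
\item The action is homogeneous and stabilizes the height one primes of $A$.
\item The action is homogeneous and $A$ is Calabi--Yau.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The grouplike elements are the algebra automorphisms in $E(A)$.

(2) The operators $x\mapsto a\varphi(x)$, with $a\in D$ and $\varphi\in H$, span a subring $DH$ of $\End_K(D)$. Its dimension as a left $D$-space is $\dim H$, by Lemma \ref{lem-irr} (2). Now $D$ is a simple $DH$-module, and its endomorphisms are the right multiplications by $D^H$. By the density theorem $DH=\End_{D^H}(D)$, which has dimension $[D:D^H]$ over $D$. This gives the formula. For the last assertion note that $D^H=A^H\otimes_ZK$ and $A\cap K=Z$.

(3) In each case $H$ acts by ozone operators. For (a) this is Lemma \ref{lem-ss}. For (b), the radical of $A_\fp$ is a localization of a height one prime of $A$. For (c) use \eqref{eq-CY}. The module algebra axioms then show that the image of $H$ lies in $\QOz(A)$, and that $H\to\QOz(A)$ is a bialgebra map. It is unique because $\QOz(A)$ acts faithfully.
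\end{proof}

%%%%%%%%%%
\section{Centers as rings of Hopf invariants}

Global dimension has so far played little role. It is decisive in the next proposition, which relies on the singularities of the center.

\begin{prop}\label{prop-finite}
If the dual ozone group $G$ of $A$ is finite, then $A$ is a twisted polynomial ring.
\end{prop}

\begin{proof}
We keep the notation of Theorem \ref{thm-dual}. The algebra $K[T]=R\otimes_ZK$ is a product of fields. Let $F$ be one factor, and let $\Gamma\leqslant G$ be its stabilizer. Then $F/K$ is Galois with group $\Gamma$, and $D=(B\otimes F)^\Gamma$. The image of $R$ in $F$ is the quotient by a minimal prime, so it is graded. Its normalization $S$ is a connected graded domain, finite over $Z$, on which $\Gamma$ acts faithfully by graded automorphisms. The order $(B\otimes S)^\Gamma$ contains the maximal order $A$, so
\[A=(B\otimes S)^\Gamma.\]
In degree zero this says $B^\Gamma=\kk$, so $\Gamma$ is irreducible. It remains to prove that $S$ is a polynomial ring and that $|\Gamma|=n^2$.

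We first pass to a Calabi--Yau algebra. By Theorem \ref{thm-dual} (2), $\mu_A$ is conjugation by a unit $u\in B$ on which $\Gamma$ acts by a character $\chi$. Put $S':=S[y]$, where $\deg y=1$ and $\Gamma$ acts on $y$ by $\chi^{-1}$. With $Y:=u\otimes y$ we get
\[A':=(B\otimes S')^\Gamma=A[Y;\mu_A].\]
This is a noetherian PI AS regular algebra with center $Z':=(S')^\Gamma$. By \cite[Lemma 1.5]{RRZ14}, $\mu_{A'}$ induces the identity on $A'/(Y)$. By \cite[Theorem 3.8]{LWZ25} and \cite[Proposition 2.4]{JZ99}, it multiplies $Y$ by $\hdet_A(\mu_A)$, which equals $1$ by \cite[Corollary 5.4]{RRZ17}. So $\mu_{A'}$ is unipotent. It lies in the finite group $\Oz(A')$, hence it is trivial. Thus $A'$ is Calabi--Yau.

Next, $S'$ is \'etale over $Z'$ in codimension one. Let $\mathfrak q$ be a height one prime of $S'$, lying over $\fp\subseteq Z'$, with residue field $\kappa$. By Lemma \ref{lem-CY}, a $Z'_\fp$-basis of $A'_\fp$ has invertible discriminant, so it maps to a $\kappa$-basis of $B\otimes\kappa$. An element of the inertia group of $\mathfrak q$ acts on $B\otimes\kappa$ through $B$ and fixes this basis. So the inertia group is trivial.

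By Theorem \ref{thm-known}, $Z'$ is Gorenstein with rational singularities, so it has canonical singularities \cite[Corollary 5.24]{KM98}. A finite normal cover that is \'etale in codimension one is then log terminal \cite[Proposition 5.20]{KM98}, and hence Cohen--Macaulay \cite[Theorem 5.22]{KM98}. So $S'$ is Cohen--Macaulay. Consequently $M:=B\otimes S'$ is a graded right $A'$-module of maximal depth. It is free by the Auslander--Buchsbaum formula \cite{Jor98}.

Consider the natural map
\[M\rtimes\Gamma\longrightarrow\End_{A'}(M).\]
Both sides are reflexive $Z'$-modules, and by Galois descent the map is bijective at every height one prime. So it is an isomorphism, and $M\rtimes\Gamma$ is a graded matrix algebra over $A'$.

This has two consequences. First, $M\rtimes\Gamma$ has finite global dimension and is free over $S'$. So its module $B=M/M_{>0}$ has finite projective dimension over $S'$. Hence $S'$, and therefore $S$, is a polynomial ring. Second, $M\rtimes\Gamma$ has only one simple graded module up to shift. So its semisimple degree zero part $B\rtimes\Gamma$ is simple. As $B$ is a simple module over it, $B\rtimes\Gamma=\End_\kk(B)$. Comparing dimensions gives $|\Gamma|=n^2$.
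\end{proof}

\begin{thm}\label{thm-main}
Let $A$ be a noetherian PI AS regular algebra of rank $n^2$ over its center $Z$. The following are equivalent.
\begin{enumerate}
\item $Z=A^H$ for some action of a semisimple Hopf algebra $H$.
\item $\dim\QOz(A)=n^2$.
\item $\dim E(A)=n^2$.
\item The dual ozone group $G$ is finite.
\item $A$ is isomorphic, as a graded algebra, to a twisted polynomial ring.
\end{enumerate}
If $A$ is Calabi--Yau, then they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{5}
\item $Z=A^H$ for a homogeneous action of some Hopf algebra $H$.
\item $\dim\End_Z(A)_0=n^2$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $A^{\QOz(A)}=Z$ by Theorem \ref{thm-qoz} (3), and (2) follows from Theorem \ref{thm-qoz} (2). Lemma \ref{lem-irr} (3) gives (2)$\Rightarrow$(3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(5) is Proposition \ref{prop-finite}.

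Assume (5), say $A=(M_m(\kk)\otimes S)^\Gamma$ with $|\Gamma|=m^2$. By Galois descent $Z=S^\Gamma$ and $m=n$. By Lemma \ref{lem-hopf}, $H_\Gamma=\End_\Gamma(B)$ is a semisimple Hopf algebra, and it acts on $A$ through $B$. It contains the projection of $B$ onto $B^\Gamma=\kk$, which has counit $1$. So $B^{H_\Gamma}=\kk$ and $A^{H_\Gamma}=S^\Gamma=Z$. This proves (1).

Let $A$ be Calabi--Yau. The action just constructed is homogeneous, so (5) implies (6). Theorem \ref{thm-qoz} shows that (6) implies (2). Finally, (7) is (3) by \eqref{eq-CY}.
\end{proof}

The ozone group alone is often enough to rule out these conditions. In the next corollary, the generators of a skew polynomial ring may have any positive degrees.

\begin{cor}\label{cor}
Let $A$ be a noncommutative noetherian PI AS regular algebra that is Galois over its center, and let $G$ be its dual ozone group.
\begin{enumerate}
\item $G$ is a solvable group of order $n^2$, and $\Oz(A)\cong\Hom(G,\kk^\times)$. In particular, $\Oz(A)$ is nontrivial.
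\item If $G$ is abelian, for instance if $n$ is prime, then $A$ is a skew polynomial ring.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem-irr}, $|G|=n^2$ and every character of $G$ occurs in $B$. So $\Oz(A)\cong\Hom(G,\kk^\times)$ by Theorem \ref{thm-dual} (2). Groups of central type are solvable by the theorem of Howlett and Isaacs \cite{HI82}, and $G\neq1$ since $n>1$.

(2) In the proof of Proposition \ref{prop-finite} we must have $\Gamma=G$. Choose homogeneous variables $s_i$ of $S$ on which $G$ acts by characters $\chi_i$. Choose units $u_i\in B$ on which it acts by $\chi_i^{-1}$. Every eigenspace of $B$ is one-dimensional. So the elements $u_i\otimes s_i$ commute up to scalars, and their ordered monomials form a basis of $A$.
\end{proof}

We finish with three examples. The last one shows that the Calabi--Yau hypothesis in Theorem \ref{thm-qoz} (3)(c) is needed. Non-semisimple actions on algebras that are not Calabi--Yau are therefore not classified by these results.

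\begin{ex}
Let $A$ be a three-dimensional elliptic Sklyanin algebra whose defining automorphism has finite order $n>1$ prime to $3$. Then $\Oz(A)$ is trivial \cite[Theorem D]{CGWZ25}, so $A$ is Calabi--Yau. By Theorem \ref{thm-main} and Corollary \ref{cor}, $Z$ is not the invariant ring of any semisimple Hopf action, nor of any homogeneous action of any Hopf algebra.
\end{ex}

\begin{ex}
Let $n=2$. A finite dual ozone group has order $4$. So $G$ is the Klein four-group, the normalizer of a maximal torus, or $\PGL_2(\kk)$. Accordingly $\Oz(A)$ has order $4$, $2$ or $1$. The down-up algebra $\kk\langle x,y\rangle/(x^2y-yx^2,\,xy^2-y^2x)$ has PI degree $2$ and an ozone group of order $2$ \cite[Example 3.9]{LWZ25}. It belongs to the middle case, so it is not Galois over its center.
\end{ex}

\begin{ex}
Let $A=\kk\langle x,y\rangle/(xy+yx)$, so that $Z=\kk[x^2,y^2]$. Let $g$ be the automorphism $x\mapsto-x$, $y\mapsto y$. Define $\delta$ by $\delta(x)=0$, $\delta(y)=x$ and $\delta(ab)=\delta(a)b+g(a)\delta(b)$. Then $g$ and $\delta$ give a homogeneous action of Sweedler's Hopf algebra that fixes $Z$. It does not stabilize the prime ideal $(y)$, so it does not factor through $\QOz(A)$.
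\end{ex}

\begin{thebibliography}{CGWZ25}

\bibitem[BK08]{BK08} V. Balaji and J. Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem[Bog94]{Bog94} F. A. Bogomolov, \emph{Stable vector bundles on projective surfaces}, Mat. Sb. \textbf{185} (1994), no. 4, 3--26.

\bibitem[BZ08]{BZ08} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra \textbf{320} (2008), 1814--1850.

\bibitem[CE17]{CE17} J. Cuadra and P. Etingof, \emph{Finite dimensional Hopf actions on central division algebras}, Int. Math. Res. Not. (2017); arXiv:1508.01251.

\bibitem[CGWZ24]{CGWZ24} K. Chan, J. Gaddis, R. Won, and J. J. Zhang, \emph{Ozone groups and centers of skew polynomial rings}, Int. Math. Res. Not. (2024); arXiv:2302.11471.

\bibitem[CGWZ25]{CGWZ25} K. Chan, J. Gaddis, R. Won, and J. J. Zhang, \emph{Ozone groups of Artin--Schelter regular algebras satisfying a polynomial identity}, arXiv:2312.13014.

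\bibitem[HI82]{HI82} R. B. Howlett and I. M. Isaacs, \emph{On groups of central type}, Math. Z. \textbf{179} (1982), 555--569.

\bibitem[J{\o}r98]{Jor98} P. J{\o}rgensen, \emph{Non-commutative graded homological identities}, J. London Math. Soc. \textbf{57} (1998), 336--350.

\bibitem[JZ99]{JZ99} N. Jing and J. J. Zhang, \emph{Gorensteinness of invariant subrings of quantum algebras}, J. Algebra \textbf{221} (1999), 669--691.

\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lin03]{Lin03} V. Linchenko, \emph{Nilpotent subsets of Hopf module algebras}, in: Groups, rings, Lie and Hopf algebras, Kluwer, 2003, 121--127.

\bibitem[LR88a]{LR88a} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

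\bibitem[LR88b]{LR88b} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LWZ25]{LWZ25} S. Liu, Q. Wu, and R. Zhu, \emph{The ozone groups of PI Artin--Schelter regular algebras are abelian}, arXiv preprint, December 2025.

\bibitem[Pro87]{Pro87} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra \textbf{107} (1987), 63--74.

\bibitem[Rei75]{Rei75} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[RR84]{RR84} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[RRZ14]{RRZ14} M. Reyes, D. Rogalski, and J. J. Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354.

\bibitem[RRZ17]{RRZ17} M. Reyes, D. Rogalski, and J. J. Zhang, \emph{Skew Calabi--Yau triangulated categories and Frobenius Ext-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 309--340.

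\bibitem[SVdB08]{SVdB08} J. T. Stafford and M. Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. \textbf{57} (2008), 659--674.

\bibitem[SZ94]{SZ94} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\end{thebibliography}

\end{document}
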